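\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem*}{Main Theorem}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\gcode}[1]{\ulcorner#1\urcorner}

\title{The universal finite set by a single process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Woodin found a $\Sigma_2$ definition of a provably finite set, empty in transitive models, whose value in any countable model of $\ZFC$ can be enlarged to any prescribed finite superset by passing to a top-extension. We give a short proof of their theorem. The set is built by one process, which adopts a value $z$ upon finding an infinitary refutation of the assertion that $z$ is the final value, provided that this refutation has smaller height than those used before. The argument makes no distinction between $\omega$-standard and $\omega$-nonstandard models, and it needs neither elementary top-extensions nor descriptive set theory.
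\end{abstract}

\maketitle

\section{Introduction}

Woodin's universal algorithm~\cite{Woo11} enumerates a finite set that can be enlarged at will by end-extending the model of arithmetic in which the algorithm is run; see also~\cite{BE17} and the simplified proof in~\cite{Ham18}. Hamkins and Woodin~\cite{HW17} obtained the corresponding result for set theory, where $\Sigma_2$ definability takes over the role of computable enumerability.

\begin{maintheorem*}[Hamkins, Woodin]
For a certain parameter-free $\Sigma_2$ formula $\varphi(x)$ of set theory, the following hold.
\begin{enumerate}
\item It is provable in $\ZFC$ that $\set{x\mid\varphi(x)}$ is a finite set.
\item The set is empty in all transitive models of $\ZFC$ and, if $\ZFC$ is consistent, in some ill-founded models as well.
\item Suppose that $\varphi$ defines $y$ in a countable model $M\models\ZFC$, and that $M$ regards $z$ as a finite superset of $y$. Then $\varphi$ defines exactly $z$ in some proper top-extension $N\models\ZFC$ of $M$.
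\end{enumerate}
\end{maintheorem*}

The proof in~\cite{HW17} involves three processes. The first counts down through finite fragments of $\ZFC$ and serves for the $\omega$-nonstandard models. The second counts down through ranks of trees attached to $\Pi^1_1$ assertions in collapse extensions and serves for the $\omega$-standard models. The third combines these and needs its own verification. Each verification passes through an elementary top-extension, supplied by the Keisler--Morley theorem~\cite{KM68}, and the self-referential clause of the definition must speak of what the process does in further forcing extensions. The later variants of the theorem, due to Hamkins and Williams~\cite{HWi22} and to Hamkins~\cite{Ham24}, retain the three processes, the trees and the elementary extensions.

We shall use one process and verify it once. To ordinary proofs from $\ZFC$ we add an infinitary rule for bounded quantifiers, and we measure a proof by an ordinal height which also bounds the lengths of the sentences used. In every countable model, a sentence having no refutation of \emph{standard} height is true in a top-extension. The process adopts $z$ when it finds a refutation of ``the final value is $z$'' of record low height. Since true sentences have no refutations of standard height, the records are all nonstandard. But then no finite superset of the final value can be refuted with standard height, for that would set a new record, after forcing $V=\HOD$ if necessary.

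Several of these ideas are borrowed. The self-referential countdown is that of the universal algorithm as presented in~\cite{Ham18}, where a similar argument is credited to Shavrukov. Counting down through ill-founded ordinals, and using coding to make an arbitrary set definable, both come from~\cite{HW17}. Our completeness lemma is an elementary form of Barwise completeness for the admissible cover~\cite[appendix]{Bar75}, a method adapted to top-extensions by McKenzie and Enayat~\cite{ME22}. We prove it directly, in the manner of the Henkin--Orey $\omega$-completeness theorem~\cite[section~2.2]{CK90}, and admissible sets will not appear. Solovay-style constructions with infinitary provability have also been used, for a different purpose, by Mojtahedi, Pakhomov and Sold\`a~\cite{MPS26}. What this article contributes is the use of a single notion of height for all models, together with a way of keeping forcing out of the definition of the set.

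\section{Background}

We fix some terminology and state the three classical theorems on which the proof relies. Models are not assumed to be well-founded.

\subsection{Top-extensions and standard ordinals}

A model $N$ \emph{top-extends} its submodel $M$ if every element of $N\setminus M$ has, in $N$, rank greater than all the ordinals of $M$. The extension is \emph{proper} if $N\neq M$.

An ordinal of $M\models\ZFC$ is \emph{standard} if its predecessors are well-ordered when viewed from outside $M$. The standard ordinals form a well-ordered initial segment of the ordinals of $M$, closed under successor, and the standard natural numbers of $M$ are the actual natural numbers. If a set $A$ of $M$ consists of standard ordinals, then it has a standard strict upper bound. Indeed, the ordinal $\sup\set{\alpha+1\mid\alpha\in A}$ of $M$ has only standard predecessors and so is standard.

\subsection{Omitting types}

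\begin{theorem}[{see \cite[section~2.2]{CK90}}]\label{Theorem.Omitting}
Let $S$ be a consistent theory in a countable language, and let $p_i(x)$, for $i<\omega$, be sets of formulas. Suppose that $S\vdash\neg\exists x\,\psi(x)$ whenever $\psi(x)$ is a formula that, provably in $S$, implies each member of some fixed $p_i(x)$. Then $S$ has a countable model in which no $p_i$ is realized.
\end{theorem}

\subsection{Ordinal definability}

Call a limit ordinal $\theta>\omega$ \emph{good} if every element of $V_\theta$ is definable from ordinal parameters in some $\langle V_\beta,\in\rangle$ with $\beta<\theta$. In this case $V_\theta$ has a \emph{canonical well-order}, obtained by comparing least definitions, first by $\beta$, then by the formula, and then lexically by the parameters. If $V=\HOD$, then every set has such a definition for some $\beta$, and by closing off we find arbitrarily large good ordinals.

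\begin{theorem}[{McAloon coding~\cite{McA71}; see \cite[section~3]{Rei07}}]\label{Theorem.HOD}
For every countable $M\models\ZFC$ and every ordinal $\gamma$ of $M$, there is a class forcing extension $M'\models\ZFC+V=\HOD$ with the same $V_\gamma$ as $M$.
\end{theorem}

This is the usual coding of all sets into the $\GCH$ pattern, begun above $|V_\gamma|$.

\subsection{Fixed points}

\begin{theorem}[G\"odel, Carnap]\label{Theorem.Fixed-point}
For every formula $\Phi(e,x)$ of set theory there is a formula $\psi(x)$ such that $\ZFC\vdash\forall x\,(\psi(x)\leftrightarrow\Phi(\gcode{\psi},x))$.
\end{theorem}

\section{Refutations of standard height}

The following definitions are made in $\ZFC$. Add to the language of set theory a constant $\check a=\langle 0,a\rangle$ for every set $a$, and one further constant $c$, whose only purpose is to make our extensions proper. Formulas are finite strings, and $|\tau|$ is the length of $\tau$. We write the variables as $x,x',x'',\ldots$, so that there are only finitely many symbols besides the constants. The \emph{axioms} are:
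\begin{itemize}
\item the logical axioms of one of the usual complete calculi for first-order sentences having modus ponens as its only rule, as in~\cite[section~II.10]{Kun09};
\item the axioms of $\ZFC$;
\item the true sentences of the forms $\check a\in\check b$, \ $\check a\notin\check b$, \ $\check a\neq\check b$, and ``$\check\alpha$ is an ordinal and $\check v=V_{\check\alpha}$'';
\item the sentences $c\neq\check a$.
\end{itemize}
The \emph{rules} are modus ponens and the \emph{set rule}:
\[
\text{from $\psi(\check b)$ for every $b\in a$, infer $\forall x\,(x\in\check a\to\psi(x))$.}
\]
We regard an axiom as following by a rule with no premises. A \emph{derivation} is a function $d$ from a set of sentences to the ordinals such that, for every $\tau\in\dom(d)$,
\begin{itemize}
\item $d(\tau)\geq|\tau|$, and
\item $\tau$ follows by a rule from premises $\rho\in\dom(d)$ with $d(\rho)<d(\tau)$.
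\end{itemize}
A \emph{refutation of $\sigma$ of height $\lambda$} is a derivation $d$ with $d(\neg\sigma)=\lambda$. For limit $\gamma>\omega$, the structure $V_\gamma$ is correct about which of its elements are derivations, since it is correct about syntax and about the relation $v=V_\alpha$.

Now interpret these definitions in a model $M\models\ZFC$. Its formulas of standard length may be identified with the actual formulas in the language with $c$ and constants for the elements of $M$. For these formulas, $M$ is correct about substitution and about being a logical axiom or an axiom of $\ZFC$. In the next two lemmas, $\sigma$ is an actual sentence of set theory with parameters from $M$, each parameter $a$ being named by $\check a$.

\begin{lemma}[Soundness]\label{Lemma.Soundness}
If $M\models\ZFC$ has a refutation of $\sigma$ of standard height, then $\sigma$ is false in $M$.
\end{lemma}

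\begin{proof}
Let $d$ be the refutation. Interpret each $\check a$ as $a$, and interpret $c$ as $d$, which for reasons of rank differs from every set named in $\dom(d)$. If $d(\tau)$ is standard, then so is $|\tau|$, and hence $\tau$ is an actual sentence. Every such $\tau$ is true in $M$, by external induction on $d(\tau)$, since the axioms among them are true and the rules preserve truth. In particular, $\neg\sigma$ is true.
\end{proof}

\begin{lemma}[Completeness]\label{Lemma.Completeness}
If a countable $M\models\ZFC$ has no refutation of $\sigma$ of standard height, then $\sigma$ is true in a countable proper top-extension $N\models\ZFC$ of $M$.
\end{lemma}

\begin{proof}
Let $T$ be the set of actual sentences $\tau$ for which $M$ has a derivation $d$ with $d(\tau)$ standard. We first show that $T$ is closed under the rules. Suppose that an actual sentence $\tau$ follows by a rule from premises in $T$. These premises form a set $P$ of $M$. Inside $M$, use collection and choice to select for each $\rho\in P$ a derivation $d_\rho$ with $d_\rho(\rho)$ as small as possible. These least values are standard, and they form a set of $M$, so there is a standard $\lambda\geq|\tau|$ above them all. Let $d$ be the pointwise minimum of the functions $d_\rho$ and the one-point function $\tau\mapsto\lambda$, defined on the union of their domains. This is a derivation: each sentence keeps the justification belonging to its least value, since the values of its premises can only have decreased. As $d(\tau)\leq\lambda$, we have $\tau\in T$.

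In particular, $T$ contains the axioms and is closed under first-order consequence. By hypothesis $\neg\sigma\notin T$, so $T+\sigma$ is consistent. For each $a\in M$, let
\[
p_a(x)=\{x\in\check a\}\cup\set{x\neq\check b\mid b\in^M a}.
\]
Suppose that $\psi(x)$ implies each member of $p_a(x)$, provably in $T+\sigma$. Then $\sigma\to\neg\psi(\check b)$ is in $T$ for every $b\in^M a$, and so by the set rule $T$ contains
\[
\forall x\,\bigl(x\in\check a\to(\sigma\to\neg\psi(x))\bigr).
\]
Since $\psi(x)$ also implies $x\in\check a$, it follows that $T+\sigma\vdash\neg\exists x\,\psi(x)$. By theorem~\ref{Theorem.Omitting}, there is a countable model $N\models T+\sigma$ omitting every $p_a$.

Identify each $a\in M$ with the value of $\check a$ in $N$. The axioms ensure that $N\models\ZFC$, that $M$ is a proper submodel of $N$, and that $V_\alpha^N=V_\alpha^M$ for every ordinal $\alpha$ of $M$. Because the types are omitted, no set of $M$ gains an element in $N$. Applied to the sets $V_\alpha^M$, this shows that every new set has rank above all the ordinals of $M$.
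\end{proof}

\section{Proof of the main theorem}

\subsection{The process}

Let $e(x)$ be a formula of set theory, to be specified in a moment, and for each set $z$ let $\sigma_z$ be the sentence $\forall x\,(e(x)\leftrightarrow x\in\check z)$. Working in $\ZFC$, we define a sequence of \emph{stages} $(\theta_n,\lambda_n,y_n)$. Begin with
\[
\theta_0=\omega,\qquad\lambda_0=\infty,\qquad y_0=\emptyset,
\]
where the symbol $\infty$ counts as larger than every ordinal. Given stage $n$, say that $V_\theta$ \emph{offers} the pair $(\lambda,z)$ if
\begin{quote}
$\lambda<\lambda_n$, the set $z$ is a finite superset of $y_n$, and some element of $V_\theta$ is a refutation of $\sigma_z$ of height $\lambda$.
\end{quote}
Note that $z\in V_\theta$ in this case, since $z$ is named in the refutation. Let $\theta_{n+1}$ be the least good $\theta>\theta_n$ for which $V_\theta$ offers a pair. Among the pairs it offers, let $(\lambda_{n+1},y_{n+1})$ be the one with $\lambda$ least, and then with $z$ least in the canonical well-order. If there is no such $\theta$, then stage $n$ is the last.

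Let $U_e$ be the union of the sets $y_n$. The ordinals $\lambda_1,\lambda_2,\ldots$ decrease, so there is a last stage. Since the $y_n$ increase, $U_e$ is the last of them, and so it is finite.

The process is \emph{local}: for any limit ordinal $\gamma>\omega$, the same definition interpreted in $V_\gamma$ produces exactly the stages with $\theta_n<\gamma$. This holds by induction on $n$, because $V_\gamma$ is closed under finite sequences and, for $\theta<\gamma$, is correct about whether $\theta$ is good, about the canonical well-order, and about what $V_\theta$ offers. Hence $x\in U_e$ is equivalent to
\[
\exists\gamma\,\exists v\,\bigl(\gamma>\omega\text{ is a limit ordinal}\ \wedge\ v=V_\gamma\ \wedge\ e,x\in v\ \wedge\ (x\in U_e)^v\bigr).
\]
The relation $v=V_\gamma$ is $\Pi_1$ and the relativization to $v$ is $\Delta_0$, so this may be written as a $\Sigma_2$ formula $\Phi(e,x)$. Take a fixed point $\psi$ of $\Phi$ as in theorem~\ref{Theorem.Fixed-point}, let $\varphi(x)$ be the $\Sigma_2$ formula $\Phi(\gcode{\psi},x)$, and from now on run the process with $e=\psi$. Then $\ZFC$ proves that $\set{x\mid\varphi(x)}$ is the last $y_n$, which gives statement~(1). Moreover, in any model of $\ZFC$, the sentence $\sigma_z$ holds if and only if $\varphi$ defines $z$.

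\subsection{The heights are nonstandard}

\begin{lemma}\label{Lemma.Nonstandard}
In any model of $\ZFC$, every $\lambda_n$ with $n\geq1$ that is defined is a nonstandard ordinal.
\end{lemma}

\begin{proof}
The heights decrease, so it is enough to consider the last stage $n$, assuming $n\geq1$. The sentence $\sigma_{y_n}$ is true in the model, and yet it has a refutation there of height $\lambda_n$. By lemma~\ref{Lemma.Soundness}, this height is nonstandard.
\end{proof}

A transitive model has no nonstandard ordinals, so there the process never leaves stage $0$ and the set is empty.

For the rest of statement~(2), assume that $\ZFC$ is consistent, and suppose that it proves $\exists x\,\varphi(x)$. Combining this proof with the premise-free instance $\forall x\,(x\in\check\emptyset\to x\neq x)$ of the set rule, we obtain a hereditarily finite refutation of $\sigma_\emptyset$, of some finite height $k$. In any model of $\ZFC$ the process must reach stage $1$, since the set is nonempty, and $V_{\theta_1}$ offers $(k,\emptyset)$. Thus $\lambda_1\leq k$, contrary to lemma~\ref{Lemma.Nonstandard}. So the set is empty in some model of $\ZFC$, and hence by compactness in an ill-founded one.

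\subsection{The extension property}

Let $M$, $y$ and $z$ be as in statement~(3), and let $n$ be the last stage in $M$, so that $y=y_n$. The number $n$ and the size of $z$ may be nonstandard. By lemma~\ref{Lemma.Completeness}, it suffices to show that $M$ has no refutation of $\sigma_z$ of standard height.

Suppose that $d$ is such a refutation, of standard height $\lambda$. Then $\lambda<\lambda_n$, since $\lambda_n$ is either $\infty$ or nonstandard. Choose in $M$ a limit ordinal $\gamma>\theta_n$ with $d\in V_\gamma$, and by theorem~\ref{Theorem.HOD} let $M'\models\ZFC+V=\HOD$ have the same $V_\gamma$ as $M$. By locality, the stages of $M'$ with $\theta_i<\gamma$ are exactly the stages $i\leq n$ of $M$. Also, $d$ remains in $M'$ a refutation of $\sigma_z$ of standard height $\lambda$.

Thus in $M'$, after stage $n$, every $V_\theta$ with $\theta\geq\gamma$ offers $(\lambda,z)$. Since $M'$ has arbitrarily large good ordinals, it has a stage $n+1$. This stage has $\theta_{n+1}\geq\gamma$, so $(\lambda,z)$ is among the pairs offered there, and therefore $\lambda_{n+1}\leq\lambda$. But then $\lambda_{n+1}$ is standard, contradicting lemma~\ref{Lemma.Nonstandard} for $M'$. This proves statement~(3) and completes the proof of the main theorem.\qed

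\section{Further remarks}

One can see in retrospect why the two cases of~\cite{HW17} merge. In an $\omega$-nonstandard model the standard ordinals are just the actual natural numbers, and the requirement $d(\tau)\geq|\tau|$ does the work of the finite fragments of $\ZFC$. In an $\omega$-standard model the heights do the work of the tree ranks. In both cases the only fact needed is that a set of standard ordinals belonging to the model has a standard bound.

Forcing enters only through the auxiliary model $M'$, which is discarded once the contradiction is reached. We never need to know which set the process adopts in $M'$, or whether it later adopts others, but only that the height drops to $\lambda$ or below. This is why the definition needs no clause about persistence under forcing.

Finally, the version of the theorem for finite sequences has the same proof. One requires $z$ to be a finite sequence in the definition of an offer, since for sequences, viewed as sets of pairs, inclusion is the same as extension.

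\begin{thebibliography}{MPS26}

\bibitem[Bar75]{Bar75}
J.~Barwise, \emph{Admissible Sets and Structures}, Springer, 1975.

\bibitem[BE17]{BE17}
R.~Blanck and A.~Enayat, Marginalia on a theorem of Woodin, \emph{J. Symbolic Logic} 82 (2017), 359--374.

\bibitem[CK90]{CK90}
C.~C. Chang and H.~J. Keisler, \emph{Model Theory}, third edition, North-Holland, 1990.

\bibitem[Ham18]{Ham18}
J.~D. Hamkins, The modal logic of arithmetic potentialism and the universal algorithm, arXiv:1801.04599.

\bibitem[Ham24]{Ham24}
J.~D. Hamkins, Every countable model of arithmetic or set theory has a pointwise-definable end extension, \emph{Kriterion} (2024), doi:10.1515/krt-2023-0029, arXiv:2209.12578.

\bibitem[HWi22]{HWi22}
J.~D. Hamkins and K.~J. Williams, The $\Sigma_1$-definable universal finite sequence, \emph{J. Symbolic Logic} 87 (2022), arXiv:1909.09100.

\bibitem[HW17]{HW17}
J.~D. Hamkins and W.~H. Woodin, The universal finite set, arXiv:1711.07952.

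\bibitem[KM68]{KM68}
H.~J. Keisler and M.~Morley, Elementary extensions of models of set theory, \emph{Israel J. Math.} 6 (1968), 49--65.

\bibitem[Kun09]{Kun09}
K.~Kunen, \emph{The Foundations of Mathematics}, College Publications, 2009.

\bibitem[McA71]{McA71}
K.~McAloon, Consistency results about ordinal definability, \emph{Ann. Math. Logic} 2 (1971), 449--467.

\bibitem[ME22]{ME22}
Z.~McKenzie and A.~Enayat, End extending models of set theory via power admissible covers, \emph{Ann. Pure Appl. Logic} 173 (2022), arXiv:2108.02677.

\bibitem[MPS26]{MPS26}
M.~Mojtahedi, F.~Pakhomov and G.~Sold\`a, Infinitary provability logic, arXiv:2609.24795.

\bibitem[Rei07]{Rei07}
J.~Reitz, The ground axiom, \emph{J. Symbolic Logic} 72 (2007), 1299--1317, arXiv:math/0609270.

\bibitem[Woo11]{Woo11}
W.~H. Woodin, A potential subtlety concerning the distinction between determinism and nondeterminism, in \emph{Infinity: New Research Frontiers}, Cambridge University Press, 2011, 119--129.

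\end{thebibliography}

\end{document}
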